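\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\alph*)}}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wC}{\widehat{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\newtheorem{step}{Step}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
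\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Locally finite convex coverings and polyhedrality]{Locally finite convex coverings, smooth bumps, and polyhedrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corson proved in 1961 that no infinite-dimensional reflexive space has a locally finite covering by bounded convex sets. We characterise the weakly compactly generated Banach spaces, and in particular the separable ones, that do have such a covering: they are exactly those with a $C^\infty$-smooth bump that locally depends on finitely many coordinates (LFC). It follows that every Banach space with such a covering is an Asplund space. The proof also shows that a separable Banach space with an arbitrary, possibly discontinuous, LFC bump has a $C^\infty$-smooth one. We then construct a $c_0$-saturated Banach space with an unconditional basis and a real analytic norm that has no such covering. This space is not isomorphically polyhedral, which answers a question of H\'ajek and Troyanski. Finally, among incomplete normed spaces, we find one that has a locally finite covering by balls but no locally finite tiling by bounded convex bodies, and a separable polyhedral one with no (IV)-polyhedral renorming. The latter answers a question of De~Bernardi, del~R\'io, Russo, and Somaglia.
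\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A family of subsets of a normed space is \emph{locally finite} if each point has a neighbourhood that meets only finitely many of its members. By paracompactness, every normed space has locally finite coverings by sets of arbitrarily small diameter. If the sets are required to be convex, the geometry of the space becomes decisive. The cubes with integer vertices cover $\R^n$ in this way, and the unit balls centred at the points with even integer coordinates do the same for $c_0$. For most classical spaces, however, nothing similar exists.

\begin{theorem*}[Corson \cite{Corson}, Fonf and Zanco \cite{FZ}]
If a Banach space has a locally finite covering by bounded convex sets, then it has no infinite-dimensional reflexive subspace. More generally, if it has a locally finite covering by bounded weakly closed sets, then it is $c_0$-saturated.
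\end{theorem*}

The first assertion is due to Corson and the second to Fonf and Zanco. Local finiteness cannot be relaxed to point-finiteness, by a result of Marchese and Zanco \cite{MZ}.

For \emph{tilings}, that is, coverings by bounded convex bodies with disjoint interiors, an exact description is available. Fonf \cite{Fonf} showed that a separable Banach space has a locally finite tiling if and only if it is isomorphically polyhedral. This is also equivalent to having a norm that locally depends on finitely many coordinates, LFC for short \cite{Fonf, Hajek}. Recently, De~Bernardi, del~R\'io, Russo, and Somaglia \cite{DDRS} proved that an arbitrary normed space has a locally finite tiling if and only if it has an equivalent polyhedral LFC norm. The norm comes from the hyperplanes that separate one tile from its neighbours. In a covering the sets overlap and there are no such hyperplanes. To our knowledge, no characterisation was known for coverings, even in the separable case.

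Our main result provides one. It shows that coverings correspond to LFC bumps in the same way that tilings correspond to LFC norms. A \emph{bump} is a non-zero real function with bounded support; no regularity is included in the definition.

\begin{mainth}\label{mth: coverings}
Let $X$ be a weakly compactly generated Banach space, or a separable normed space. Then the following are equivalent:
\begin{enumerate}
\item\label{A: convex} $X$ has a locally finite covering by bounded convex sets;
\item\label{A: weak} $X$ has a locally finite covering by bounded weakly closed sets;
\item\label{A: refine} every open covering of $X$ is refined by a locally finite covering by bounded convex bodies;
\item\label{A: cont} $X$ has a continuous LFC bump;
\item\label{A: smooth} $X$ has a $C^\infty$-smooth LFC bump.
\end{enumerate}
For a separable Banach space, these conditions are also equivalent to:
\begin{enumerate}[resume]
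\item\label{A: any} $X$ has an LFC bump.
\end{enumerate}
Moreover, every Banach space that satisfies \ref{A: weak} is an Asplund space.
\end{mainth}

The last assertion needs no hypothesis on the Banach space. It gives an obstruction that does not follow from $c_0$-saturation: for instance, it rules out Hagler's separable $c_0$-saturated space with non-separable dual \cite{Hagler}.

The equivalence of \ref{A: cont}, \ref{A: smooth}, and \ref{A: any} is of independent interest. Banach spaces with an LFC bump are known to be $c_0$-saturated Asplund spaces \cite{PWZ, FabZiz, Johanis}. H\'ajek and Johanis \cite{HJbump} proved that \ref{A: cont} implies \ref{A: smooth} for Banach spaces with a Schauder basis. By Theorem~\ref{mth: coverings}, in a separable Banach space one needs neither the basis nor the continuity.

In the proof, each of the conditions is shown to produce a bounded set that is weakly open near every point of the space. We then test membership in this set by finer and finer cubes pulled back from $c_0(\Gamma)$. The main point is that the cubes at which the test first fails form a locally finite family. This family yields both the smooth bump and the convex covering.
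\smallskip

In the second part of the paper we use the same locally weakly open sets as an obstruction. Deville, Fonf, and H\'ajek \cite{DFH} proved that separable polyhedral Banach spaces have equivalent real analytic norms. The converse fails because of the spaces $\ell_{2n}$, so the natural setting for it is that of $c_0$-saturated spaces. H\'ajek and Troyanski \cite{HT} showed that an Orlicz sequence space $h_M$ has an analytic norm only if it is isomorphic to some $\ell_{2n}$ or isomorphically polyhedral. They raised the question of whether a separable $c_0$-saturated space with an analytic norm must be isomorphically polyhedral. The answer is negative.

\begin{mainth}\label{mth: analytic}
There is a $c_0$-saturated Banach space with a shrinking unconditional basis and an equivalent real analytic norm that satisfies none of the conditions \ref{A: convex}--\ref{A: any}. In particular, it is not isomorphically polyhedral.
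\end{mainth}

Thus the two necessary conditions for a covering, being Asplund and being $c_0$-saturated, are not sufficient even in the presence of an analytic norm. Our last result concerns incomplete spaces, the setting of \cite{DDRS}.

\begin{mainth}\label{mth: normed}
\leavevmode
\begin{enumerate}
\item\label{C: simple} There is a separable polyhedral normed space with no locally finite covering by bounded convex sets. In particular, it has no \textup{(IV)}-polyhedral renorming.
\item\label{C: balls} There is a normed space that has a locally finite covering by balls, but no equivalent LFC norm and no locally finite tiling.
\end{enumerate}
\end{mainth}

Part \ref{C: simple} settles a question left open in \cite[Section~3]{DDRS}. Part \ref{C: balls} shows that the tiling theorem of \cite{DDRS} does not extend to coverings. We do not decide here whether a space as in \ref{C: balls} can be complete. For separable Banach spaces, Theorem~\ref{mth: coverings} shows that passing from convex coverings to tilings is the same problem as passing from LFC bumps to polyhedral norms, which is discussed in \cite{HJOrlicz}.

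Section~\ref{sec: prelim} contains the definitions and the results we quote. Theorem~\ref{mth: coverings} is proved in Section~\ref{sec: main}, and the examples are in Section~\ref{sec: examples}.

\section{Preliminaries and notation}\label{sec: prelim}
All spaces are real, and $B(x,r)$ is the closed ball with centre $x$ and radius $r$. A \emph{convex body} is a closed convex set with non-empty interior. A function $\varphi$ is \emph{LFC at} $x$ if there are a neighbourhood $U$ of $x$ and $f_1,\dots,f_n\in X^*$ such that $\varphi(y)=\varphi(z)$ whenever $y,z\in U$ and $f_i(y)=f_i(z)$ for all $i$. We may take the $f_i$ linearly independent, so that $F=(f_1,\dots,f_n)$ maps $X$ onto $\R^n$. A bump is LFC if it is LFC at every point. A norm is called LFC, or analytic, if it has this property away from the origin.

A normed space is \emph{polyhedral} if the unit balls of its finite-dimensional subspaces are polytopes. It is \emph{\textup{(IV)}-polyhedral} if $f(x)<1$ whenever $\|x\|=1$ and $f$ is a $w^*$-cluster point of the extreme points of $B_{X^*}$. A Banach space is \emph{$c_0$-saturated} if each of its closed infinite-dimensional subspaces contains an isomorphic copy of $c_0$. It is \emph{Asplund} if its separable subspaces have separable duals, and \emph{weakly compactly generated} (WCG) if it is the closed span of a weakly compact set.

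\begin{fact}\label{fact: known}
We use the following known results.
\begin{enumerate}
\item\label{k: Asplund} A separable Banach space with a Fr\'echet differentiable bump has a separable dual \cite[Chapter~II]{DGZ}.
\item\label{k: WCG} A WCG Asplund space $X$ has an equivalent locally uniformly rotund norm \cite[Chapter~VII]{DGZ}. It also has a shrinking M-basis, that is, a biorthogonal system $\{e_\gamma;f_\gamma\}_{\gamma\in\Gamma}$ whose vectors and functionals span norm dense subspaces of $X$ and $X^*$ \cite[Chapter~6]{HMVZ}.
\item\label{k: tilings} Separable polyhedral Banach spaces \cite{Fonf} and \textup{(IV)}-polyhedral normed spaces \cite[Section~4]{DDRS} have locally finite tilings. A normed space with a locally finite tiling has an equivalent LFC norm \cite[Section~4]{DDRS}.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact: radius}
For every open covering $\mathcal U$ of a normed space $X$ there is a $1$-Lipschitz function $r\colon X\to(0,1]$ such that each ball $B(x,3r(x))$ is contained in a member of $\mathcal U$.
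\end{fact}

\begin{proof}
Take $r(x)=\frac14\sup\{\rho\in(0,1]\colon B(x,\rho)\subseteq U\text{ for some }U\in\mathcal U\}$.
\end{proof}

\begin{defi}
A subset $V$ of a normed space $X$ is \emph{locally weakly open} if every point of $X$ has a neighbourhood $U$ such that $V\cap U$ is open in the relative weak topology of $U$.
\end{defi}

The condition is imposed at all points of $X$, including those on the boundary of $V$. It is preserved by translations and by intersections with subspaces. By Fact~\ref{fact: radius}, for such a set $V$ there is a continuous function $r\colon X\to(0,1]$ with the following property:
\begin{equation}\label{eq: radius}
\text{each $x\in V$ lies in a weakly open set $W$ with $W\cap B(x,3r(x))\subseteq V$.}
\end{equation}
We call $r$ a \emph{radius function} of $V$.

\section{Locally finite coverings and LFC bumps}\label{sec: main}
This section is devoted to the proof of Theorem~\ref{mth: coverings}. We first show that coverings and bumps both give locally weakly open sets.

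\begin{lemma}\label{lemma: get V}
A normed space $X$ contains a non-empty, bounded, locally weakly open set in each of the following cases:
\begin{enumerate}
\item\label{v: cover} $X$ has a locally finite covering by bounded weakly closed sets;
\item\label{v: cont} $X$ has a continuous LFC bump;
\item\label{v: any} $X$ is a separable Banach space with an LFC bump.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{v: cover}. Let $V$ be the complement of the union of those members of the covering that do not contain $0$. Then $0\in V$, and $V$ is covered by the finitely many members that contain $0$. On a suitable neighbourhood of any point, $X\setminus V$ agrees with a finite union of weakly closed sets.

\ref{v: cont}. Let $\varphi$ be the bump and $V=\{\varphi\neq0\}$. Suppose that on an open set $U$ the function $\varphi$ depends only on a continuous linear surjection $F\colon X\to\R^n$. Then $V\cap U=U\cap F^{-1}(F(V\cap U))$, and $F(V\cap U)$ is open.

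\ref{v: any}. The set $A=\{\varphi\neq0\}$ need not be open, so we thicken it. Choose a compact, convex, symmetric set $K\subseteq X$ with dense linear span, and put
\[ V=\bigcup_{0\leq\theta<1}(A+\theta K). \]
This set is non-empty and bounded. Let $r$ be given by Fact~\ref{fact: radius} for a covering by open sets on each of which $\varphi$ depends on finitely many functionals. Fix $x\in X$. Since $x-K$ is compact, there is $\delta>0$ such that $r(a)\geq\delta$ whenever $\dist(a,x-K)\leq\delta$. We show that $V\cap B(x,\delta)$ is relatively weakly open in $B(x,\delta)$.

Let $v=a+\theta k\in B(x,\delta)$, with $a\in A$, $k\in K$, and $0\leq\theta<1$. Then $r(a)\geq\delta$, so on $B(a,3\delta)$ the function $\varphi$ depends only on a continuous linear surjection $F\colon X\to\R^n$. By density, $F$ has a linear right inverse $S\colon\R^n\to\spann K$. As $K$ absorbs the vectors of its span, there is a neighbourhood $O$ of $0$ in $\R^n$ with
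\[ S(O)\subseteq B(0,\delta)\cap\tfrac{1-\theta}{2}K. \]
Suppose that $y\in B(x,\delta)$ and $u=F(y-v)\in O$. The point $a'=a+(y-v)-Su$ satisfies $Fa'=Fa$ and $\|a'-a\|\leq3\delta$. Hence $a'\in A$, and
\[ y=a'+\theta k+Su\in A+\tfrac{1+\theta}{2}K\subseteq V. \qedhere \]
\end{proof}

The next lemma takes the place of a Schauder basis. It will let us approximate a vector in norm from approximate values of its coordinates. The function $\Theta$ used in the separable case comes from the classical Kadec renorming technique.

\begin{lemma}\label{lemma: coordinates}
Let $X$ be a separable normed space or a WCG Asplund space. Let $V\subseteq X$ be locally weakly open, with radius function $r$. Then there are a bounded linear operator $T\colon X\to c_0(\Gamma)$ and a continuous function $\Theta\colon X\to[0,\infty)$ such that:
\begin{enumerate}
\item\label{c: Kadec} if $\|Tq_k-Tx\|_\infty\to0$ and $\limsup_k\Theta(q_k)\leq\Theta(x)$, then $q_k\to x$;
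\item\label{c: adapted} for each $x\in V$ there is $\eta>0$ such that
\[ \{y\in B(x,2r(x))\colon\|Ty-Tx\|_\infty\leq\eta\}\subseteq V. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $X$ is a WCG Asplund space. By Fact~\ref{fact: known}\ref{k: WCG}, take a shrinking M-basis with $\|f_\gamma\|=1$ and an equivalent locally uniformly rotund norm $\Theta$. The formula $Tx=(f_\gamma(x))_\gamma$ defines an operator into $c_0(\Gamma)$, because the $e_\gamma$ have dense span. Since the $f_\gamma$ have dense span, the topology given by $\|T\cdot\|_\infty$ is finer than the weak topology on bounded sets. This and \eqref{eq: radius} give \ref{c: adapted}. In \ref{c: Kadec} we obtain $q_k\to x$ weakly and hence $\Theta(q_k)\to\Theta(x)$. Local uniform rotundity then gives $q_k\to x$.

Now let $X$ be separable. For $x\in V$ choose a set $W_x$ as in \eqref{eq: radius} that is defined by a finite set $F_x$ of norm-one functionals. The open sets
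\[ O_x=\{x'\in W_x\colon\|x'-x\|+2r(x')<3r(x)\} \]
cover $V$, so countably many of them, say $O_{x_1},O_{x_2},\dots$, already do. Let $(f_i)$ be a $1$-norming sequence in $B_{X^*}$ that contains all the sets $F_{x_j}$, and put $Tx=(2^{-i}f_i(x))_i$. If $x'\in O_{x_j}$, then $B(x',2r(x'))\subseteq B(x_j,3r(x_j))$, and $y\in W_{x_j}$ whenever $\|Ty-Tx'\|_\infty$ is small enough. This proves \ref{c: adapted}.

Take a dense sequence $(d_j)$ in $X$ and set
\[ \Theta(y)=\sum_{j=1}^\infty c_j\|y-d_j\|,\qquad c_j=\frac{2^{-j}}{1+\|d_j\|}. \]
Under the hypotheses of \ref{c: Kadec}, we have $\liminf_k\|q_k-d_i\|\geq\|x-d_i\|$ for every $i$, since the functionals are $1$-norming. Fatou's lemma yields, for every $j$,
\[ \limsup_k c_j\|q_k-d_j\|\leq\Theta(x)-\sum_{i\neq j}c_i\|x-d_i\|=c_j\|x-d_j\|. \]
Thus $\limsup_k\|q_k-x\|\leq2\inf_j\|x-d_j\|=0$.
\end{proof}

We can now carry out the main construction.

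\begin{theorem}\label{thm: main}
Let $X$ be a separable normed space or a WCG Asplund space. Suppose that $X$ contains a non-empty, bounded, locally weakly open set $V$. Then $X$ has a $C^\infty$-smooth LFC bump, and every open covering of $X$ is refined by a locally finite covering by bounded convex bodies.
\end{theorem}

\begin{proof}
We may assume that $0\in V\subseteq B(0,R)$, where $R>0$. Let $r$ be a radius function of $V$, and let $T$ and $\Theta$ be given by Lemma~\ref{lemma: coordinates}.

\begin{step}
A tree of cubes.
\end{step}
Put $\rho_n=3^{-n}$. For a pair $s=(n,u)$, where $n\geq1$ and $u\in c_0(\Gamma)$ has all its coordinates in $2\rho_n\Z$, define the closed convex sets
\[ C_s=\{x\colon\|Tx-u\|_\infty\leq\rho_n\},\qquad \wC_s=\{x\colon\|Tx-u\|_\infty\leq\tfrac32\rho_n\}. \]
If $C_s\neq\emptyset$, we call $s$ a \emph{cube} of level $|s|=n$.

Every integer can be written uniquely as $3j+i$ with $j\in\Z$ and $i\in\{-1,0,1\}$. Hence a cube $s=(n+1,u')$ has a unique \emph{parent} $s^-=(n,u)$ with $\|u-u'\|_\infty\leq2\rho_{n+1}$. It satisfies $C_s\subseteq C_{s^-}$ and $\wC_s\subseteq\wC_{s^-}$. We write $t\preceq s$ if $t$ equals $s$ or is an ancestor of $s$. The sets $C_s$ of level $1$ cover $X$, and each $C_s$ is the union of the sets $C_t$ with $t^-=s$. Therefore, for each $x\in X$ there is a \emph{branch through $x$}, that is, a sequence $s_1\preceq s_2\preceq\cdots$ with $|s_n|=n$ and $x\in C_{s_n}$.

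For each $n$,
\begin{equation}\label{eq: level}
\text{the indexed family $(\wC_s)_{|s|=n}$ is locally finite.}
\end{equation}
Indeed, if $\wC_{(n,u)}$ meets $\{y\colon\|Ty-Tx\|_\infty<\rho_n/4\}$, then $\|Tx-u\|_\infty<7\rho_n/4$. This forces $u_\gamma=0$ whenever $|(Tx)_\gamma|<\rho_n/4$, and it leaves finitely many choices for each of the finitely many other coordinates.

For each cube $s$ choose a point $q_s\in\wC_s$ with $\Theta(q_s)\leq\inf_{\wC_s}\Theta+\rho_{|s|}$. For $y\in\wC_s$ we have $\|Tq_s-Ty\|_\infty\leq3\rho_{|s|}$ and $\Theta(q_s)\leq\Theta(y)+\rho_{|s|}$. So Lemma~\ref{lemma: coordinates}\ref{c: Kadec} gives
\begin{equation}\label{eq: converge}
|s_k|\to\infty,\quad y_k\in\wC_{s_k},\quad y_k\to x\qquad\Longrightarrow\qquad q_{s_k}\to x.
\end{equation}

\begin{step}\label{step: exit}
There are a set $\mathcal E$ of cubes and $\alpha>0$ such that $(\wC_s)_{s\in\mathcal E}$ is locally finite and
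\begin{equation}\label{eq: exit}
X\setminus B(0,R)\subseteq\bigcup_{s\in\mathcal E}C_s\subseteq\bigcup_{s\in\mathcal E}\wC_s\subseteq X\setminus B(0,\alpha).
\end{equation}
\end{step}
Write $B_s=B(q_s,r(q_s))$. We call $s$ \emph{safe} if $\wC_s\cap B_s\subseteq V$. We call $s$ \emph{inner} if there is a safe cube $t\preceq s$ with $q_s\in B_t$. Safe cubes are inner. If $s$ is inner, then $q_s\in V$, because $q_s\in\wC_t\cap B_t$. We first observe that
\begin{equation}\label{eq: safe}
\text{if $x\in V$ in \eqref{eq: converge}, then $s_k$ is safe for all large $k$.}
\end{equation}
In fact, $q_{s_k}\to x$ and $r$ is continuous, so $B_{s_k}\subseteq B(x,2r(x))$ for large $k$. Also, each $y\in\wC_{s_k}$ satisfies $\|Ty-Tx\|_\infty\leq3\rho_{|s_k|}+\|Ty_k-Tx\|_\infty$, and this bound tends to $0$. Thus Lemma~\ref{lemma: coordinates}\ref{c: adapted} applies.

By \eqref{eq: safe} with $y_k=x=0$, there is $n_0$ such that every cube $s$ with $|s|\geq n_0$ and $0\in\wC_s$ is safe. Let $\mathcal E$ consist of the $\preceq$-minimal elements among the cubes of level at least $n_0$ that are not inner. Then $0\notin\wC_s$ for $s\in\mathcal E$. Let $\|x\|>R$ and let $(s_n)$ be a branch through $x$. By \eqref{eq: converge}, for large $n$ we have $q_{s_n}\notin V$, so $s_n$ is not inner. Hence some $s_n$ belongs to $\mathcal E$, which gives the first inclusion in \eqref{eq: exit}.

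Suppose that $(\wC_s)_{s\in\mathcal E}$ is not locally finite. Then there are distinct $s_k\in\mathcal E$ and points $y_k\in\wC_{s_k}$ that converge to some $x$. By \eqref{eq: level}, $|s_k|\to\infty$, so we may assume that $|s_k|>n_0$. By minimality, $s_k^-$ is inner. Choose a safe cube $t_k\preceq s_k^-$ with $q_{s_k^-}\in B_{t_k}$. We have $y_k\in\wC_{s_k^-}\subseteq\wC_{t_k}$, and \eqref{eq: converge} shows that
\[ q_{s_k}\to x\qquad\text{and}\qquad q_{s_k^-}\to x. \]
After passing to a subsequence, there are two cases.

If $|t_k|\to\infty$, then also $q_{t_k}\to x$, and $r(q_{t_k})\to r(x)>0$. Thus $q_{s_k}\in B_{t_k}$ for large $k$. So $s_k$ is inner, a contradiction.

If $|t_k|$ is bounded, then by \eqref{eq: level} we may assume that $t_k=t$ for all $k$. Since $y_k\in\wC_t$ and $q_{s_k^-}\in B_t$, and both sets are closed, we get $x\in\wC_t\cap B_t\subseteq V$. By \eqref{eq: safe}, $s_k$ is safe for large $k$, again a contradiction.

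Therefore the family is locally finite. Its union is then closed, and it misses $0$, which gives $\alpha$.

\begin{step}
The smooth bump.
\end{step}
We use products as in Kuiper's construction on $c_0$. Let $\vartheta\colon\R\to[0,1]$ be a $C^\infty$-smooth function that equals $1$ on $[-1,1]$ and vanishes outside $(-\frac32,\frac32)$. For $s=(n,u)$ set
\[ \psi_s(x)=\prod_{\gamma\in\Gamma}\vartheta\left(\frac{(Tx-u)_\gamma}{\rho_n}\right). \]
Near any point all but finitely many factors are identically $1$, so $\psi_s$ is $C^\infty$-smooth and LFC. It equals $1$ on $C_s$ and vanishes outside $\wC_s$. By Step~\ref{step: exit}, the product $\varphi=\prod_{s\in\mathcal E}(1-\psi_s)$ is locally finite, hence $C^\infty$-smooth and LFC. By \eqref{eq: exit}, $\varphi(0)=1$ and $\varphi$ vanishes outside $B(0,R)$.

\begin{step}\label{step: uniform}
There is a locally finite covering $\mathcal D$ by closed convex sets of diameter at most $2R$.
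\end{step}
For $n\geq1$, cubes $s_1\preceq\dots\preceq s_n$ with $|s_j|=j$, and $t_1,\dots,t_{n-1}\in\mathcal E$, consider the set
\begin{equation}\label{eq: D}
C_{s_n}\cap B(q_{s_n},R)\cap\bigcap_{j<n}\bigl(q_{s_j}+C_{t_j}\bigr).
\end{equation}
Let $\mathcal D$ be the family of all these sets. Given $x\in X$, take a branch $(s_j)$ through $x$. Since $q_{s_j}\to x$, there is a least $n$ with $\|x-q_{s_n}\|\leq R$. For $j<n$, \eqref{eq: exit} gives $t_j\in\mathcal E$ with $x-q_{s_j}\in C_{t_j}$. So $\mathcal D$ is a covering.

For fixed $n$, the sets \eqref{eq: D} form a locally finite family. Indeed, near a given point only finitely many $s_n$ occur by \eqref{eq: level}, and for each of them only finitely many $t_1,\dots,t_{n-1}$ occur by Step~\ref{step: exit}. Suppose that a sequence $y_k\to x$ were taken from sets \eqref{eq: D} with $n=n_k\to\infty$. Let $\sigma_k$ be the corresponding cube of level $n_k-1$. Then $y_k\in C_{\sigma_k}$, so $y_k-q_{\sigma_k}\to0$ by \eqref{eq: converge}. But $\|y_k-q_{\sigma_k}\|>\alpha$ by \eqref{eq: D} and \eqref{eq: exit}. This contradiction shows that $\mathcal D$ is locally finite.

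\begin{step}
Refinement of an open covering $\mathcal U$.
\end{step}
Consider the sets $D_1\cap\dots\cap D_n$, with $D_j\in2^{-j}\mathcal D$, such that $n$ is the least $m\geq1$ for which $D_1\cap\dots\cap D_m$ is contained in a member of $\mathcal U$. They cover $X$ and refine $\mathcal U$. For each fixed $n$ they form a locally finite family. Let $B(x,2\delta)$ be contained in a member of $\mathcal U$. If $n\geq2$ and $2^{2-n}R\leq\delta$, no such set meets $B(x,\delta)$, for otherwise $D_1\cap\dots\cap D_{n-1}\subseteq B(x,2\delta)$. So the whole family is locally finite.

Finally, discard the members with empty interior. By local finiteness their union is nowhere dense, while the union of the remaining members is closed. Hence the remaining members still cover $X$.
\end{proof}

\begin{corollary}\label{cor: Asplund}
A Banach space that contains a non-empty, bounded, locally weakly open set is an Asplund space.
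\end{corollary}

\begin{proof}
We may assume that the set $V$ contains $0$. If $Y$ is a closed separable subspace, Theorem~\ref{thm: main} applied to $V\cap Y$ gives a smooth bump on $Y$. So $Y^*$ is separable by Fact~\ref{fact: known}\ref{k: Asplund}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mth: coverings}]
The implications \ref{A: refine}$\Rightarrow$\ref{A: convex} and \ref{A: smooth}$\Rightarrow$\ref{A: cont}$\Rightarrow$\ref{A: any} are trivial, and \ref{A: convex}$\Rightarrow$\ref{A: weak} follows by taking closures. By Lemma~\ref{lemma: get V}, each of \ref{A: weak} and \ref{A: cont} gives a non-empty, bounded, locally weakly open set, and so does \ref{A: any} in a separable Banach space. If $X$ is complete, Corollary~\ref{cor: Asplund} shows that it is Asplund; this also proves the last assertion. Theorem~\ref{thm: main} now gives \ref{A: refine} and \ref{A: smooth}.
\end{proof}

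\section{Counterexamples}\label{sec: examples}
The first two examples rest on a direct consequence of \eqref{eq: radius}. If $V$ is locally weakly open with radius function $r$, then
\begin{equation}\label{eq: step}
x\in V,\quad y_i\to0\text{ weakly},\quad\|y_i\|\leq r(x)\quad\Longrightarrow\quad x+y_i\in V\text{ for large }i.
\end{equation}
We use it to build a convergent sequence in $V$ whose steps are comparable with $r$, which is incompatible with $r$ being continuous and positive. This is modelled on Leung's proof \cite{Leung} that a certain $c_0$-saturated Orlicz space is not isomorphically polyhedral. By \cite{HT}, Leung's space has no analytic norm.

\subsection{An analytic norm without polyhedrality}
Fix a sequence $(w_i)_{i=1}^\infty$ in $\{2^{-k}\colon k\geq0\}$ in which each of these values occurs infinitely often. In this subsection we write
\[ \mu(E)=\sum_{i\in E}w_i,\qquad \|x\|_p=\Bigl(\sum_iw_i|x_i|^p\Bigr)^{1/p},\qquad\langle g,x\rangle=\sum_iw_ig_ix_i. \]
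Let $H$ be the Hilbert space with norm $\|\cdot\|_2$. Put $G_0=B_H$ and, for $m\geq1$,
\[ G_m=\bigl\{g\in H\colon g_i=0\text{ for }i<m,\ \ \|g\|_2\leq m,\ \ \min\{\|g\|_\infty,\|g\|_{4/3}\}\leq1\bigr\}. \]
These sets are bounded and closed under coordinatewise limits, hence weakly compact. Define seminorms on $H$ by $p_m(x)=\max_{g\in G_m}\langle g,x\rangle$. Let $X$ be the completion of $c_{00}$ under the norm
\[ \|x\|=\sup_{m\geq0}p_m(x). \]

The unit vectors $(e_i)$ form a $1$-unconditional basis of $X$. Since $\|\cdot\|_2\leq\|\cdot\|$, we may regard $X$ as a linear subspace of $H$. The formula for the norm and the fact that $p_m(x)\to0$ extend from $c_{00}$ to $X$ by density. In particular, the supremum is attained, and so
\begin{equation}\label{eq: boundary}
\text{for each $x\in X$ there is $g\in\textstyle\bigcup_mG_m\subseteq H$ with $\langle g,x\rangle=\|x\|$.}
\end{equation}
H\"older's inequality gives $\|x\|\leq\max\{\|x\|_1,\|x\|_2,\|x\|_4\}$ on $c_{00}$. Hence, for finite sets $E$,
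\begin{equation}\label{eq: indicators}
\mu(E)^{1/2}\leq\|\one_E\|\leq\max\{\mu(E),\mu(E)^{1/4}\}.
\end{equation}

\begin{proposition}\label{prop: saturated}
The space $X$ is $c_0$-saturated and its basis is shrinking.
\end{proposition}

\begin{proof}
We first show that for every $m\geq1$ the span of any block sequence contains a vector $y$ with $\|y\|_2=1$ and $\|y\|\geq m/2$. After discarding finitely many blocks and rescaling, we have blocks $y_n$ supported in $[m,\infty)$ with $\|y_n\|_2=1$. Write $y_n=y_n'+y_n''$, where $y_n'$ is the restriction of $y_n$ to the coordinates of modulus greater than $m^2$.

Suppose that $\|y_n'\|_2^2\geq1/2$ for some $n$. Then $g=my_n'$ satisfies $\|g\|_2\leq m$ and
\[ \|g\|_{4/3}^{4/3}\leq m^{4/3}(m^2)^{-2/3}\|y_n'\|_2^2\leq1. \]
So $g\in G_m$ and $\|y_n\|\geq\langle g,y_n\rangle\geq m/2$. Otherwise $\|y_n''\|_2^2\geq1/2$ for all $n$, and we put
\[ y=m^{-3}\sum_{n=1}^{m^6}y_n,\qquad g=m^{-2}\sum_{n=1}^{m^6}y_n''. \]
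Then $\|y\|_2=1$, $\|g\|_2\leq m$, and $\|g\|_\infty\leq1$. So again $g\in G_m$ and $\|y\|\geq\langle g,y\rangle\geq m/2$.

Consequently, every block subspace contains successive blocks $z_k$ with $\|z_k\|=1$ and $\|z_k\|_2\leq2^{-k}/M_{k-1}$, where $M_0=1$ and $M_k=\max\supp z_k$. Fix $m\geq1$ and let $k_0\geq1$ be the least index with $M_{k_0}\geq m$. For $k<k_0$ we have $p_m(z_k)=0$, and for $k>k_0$ we have $p_m(z_k)\leq m\|z_k\|_2\leq2^{-k}$. Thus $\sum_kp_m(z_k)\leq2$, and the same bound holds for $m=0$. It follows that
\[ \max_k|a_k|\leq\Bigl\|\sum_ka_kz_k\Bigr\|\leq2\max_k|a_k| \]
for all finitely supported scalar sequences $(a_k)$. By the Bessaga--Pe\l czy\'nski selection principle, $X$ is $c_0$-saturated. In particular $X$ does not contain $\ell_1$, so its unconditional basis is shrinking by James' theorem.
\end{proof}

\begin{proposition}\label{prop: no V}
The space $X$ contains no non-empty, bounded, locally weakly open set.
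\end{proposition}

\begin{proof}
Suppose that $V$ is such a set, with $0\in V$ and radius function $r$. We construct increasing finite sets $E_n$ with $\one_{E_n}\in V$, starting from $E_0=\emptyset$. Given $E_n$, let $k_n\geq0$ be the least integer with $2^{-k_n/4}\leq r(\one_{E_n})$. By \eqref{eq: indicators}, the infinitely many vectors $e_i$ with $w_i=2^{-k_n}$ have norm at most $r(\one_{E_n})$. They form a weakly null sequence, since the basis is shrinking. By \eqref{eq: step}, there is such an index $i\notin E_n$ with $\one_{E_n}+e_i\in V$. Put $E_{n+1}=E_n\cup\{i\}$.

As $V$ is bounded, the first inequality in \eqref{eq: indicators} gives $\sum_n2^{-k_n}<\infty$. The second one then shows that $(\one_{E_n})$ is a Cauchy sequence, so it converges in $X$. Hence $\inf_nr(\one_{E_n})>0$. This means that $(k_n)$ is bounded, which contradicts $\sum_n2^{-k_n}<\infty$.
\end{proof}

For the analytic norm we sum polynomials of increasing degrees, following the method of \cite{DFH}. The role played there by a countable boundary is played here by \eqref{eq: boundary}.

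\begin{proposition}\label{prop: analytic}
The space $X$ has an equivalent real analytic norm.
\end{proposition}

\begin{proof}
Let $P_n$ be the basis projections and $Q_n=I-P_n$. Given $x\in X$, take $g$ as in \eqref{eq: boundary}. Since $g\in H$, there is $n\geq1$ with $\|Q_ng\|_2\leq1$. For this $n$,
\begin{equation}\label{eq: head tail}
\|x\|=\langle g,P_nx\rangle+\langle Q_ng,Q_nx\rangle\leq\|P_nx\|+\|Q_nx\|_2.
\end{equation}
For each $n$ choose a finite set $F_n\subseteq B_{X^*}$ such that $\|P_ny\|\leq(1+\frac1n)\max_{f\in F_n}|f(y)|$ for all $y\in X$. Let $(\nu_j)_{j=1}^\infty$ enumerate the seminorms
\[ y\mapsto\bigl(1+\tfrac1n\bigr)^2\bigl(|f(y)|+\|Q_ny\|_2\bigr)\qquad(n\geq1,\ f\in F_n), \]
in order of increasing $n$. By \eqref{eq: head tail} and since $\|Q_nx\|_2\to0$,
\begin{equation}\label{eq: gap}
\limsup_j\nu_j(x)\leq\|x\|<\sup_j\nu_j(x)\leq8\|x\|\qquad(x\neq0).
\end{equation}

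Write $\nu_j=|h_j|+\sqrt{\beta_j}$, where $h_j\in X^*$ and $\beta_j$ is a positive multiple of some $\|Q_n\cdot\|_2^2$. The function
\[ R_j=\bigl(h_j+\sqrt{\beta_j}\bigr)^{2j}+\bigl(h_j-\sqrt{\beta_j}\bigr)^{2j}=2\sum_{k=0}^j\binom{2j}{2k}h_j^{2j-2k}\beta_j^k \]
is an even continuous polynomial, and $R_j\geq\nu_j^{2j}$. It is convex, because $(a,b)\mapsto(a+b)^{2j}+(a-b)^{2j}$ is convex and non-decreasing in each variable on $[0,\infty)^2$, while $|h_j|$ and $\sqrt{\beta_j}$ are seminorms. Put
\[ \Phi=\sum_{j=1}^\infty R_j\colon X\to[0,\infty],\qquad D=\{x\in X\colon\Phi(x)\leq1\}. \]
The set $D$ is closed, convex, and symmetric. By \eqref{eq: gap}, it is contained in the open unit ball of $X$.

We claim that $\Phi$ is finite and analytic on the open unit ball. The extensions of $h_j$ and $\beta_j$ to the complexification of $X$ satisfy
\[ |h_j(u+\mathrm iv)|\leq|h_j(u)|+|h_j(v)|,\qquad|\beta_j(u+\mathrm iv)|\leq\beta_j(u)+\beta_j(v). \]
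Hence, for every $x\in X$,
\[ |R_j(u+\mathrm iv)|\leq2\bigl(\nu_j(u)+\nu_j(v)\bigr)^{2j}\leq2\bigl(\nu_j(x)+8\|u-x\|+8\|v\|\bigr)^{2j}. \]
If $\|x\|<1$, then $\limsup_j\nu_j(x)<1$. So the series converges uniformly on a complex neighbourhood of $x$, and its sum is holomorphic there. This proves the claim.

Since $\Phi(0)=0$, the set $D$ is the unit ball of an equivalent norm $N$, and $\Phi(y/N(y))=1$ for $y\neq0$. If $N(x)=1$, convexity gives $\Phi'(x)x\geq\Phi(x)-\Phi(0)=1$. The analytic implicit function theorem, applied to the equation $\Phi(y/t)=1$ at $(y,t)=(x,1)$, shows that $N$ is analytic near $x$. By homogeneity, $N$ is analytic on $X\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mth: analytic}]
Propositions~\ref{prop: saturated} and~\ref{prop: analytic} give the positive properties of $X$. By Proposition~\ref{prop: no V} and Lemma~\ref{lemma: get V}, all the conditions of Theorem~\ref{mth: coverings} fail. In particular $X$ has no locally finite tiling, so it is not isomorphically polyhedral by Fact~\ref{fact: known}\ref{k: tilings}.
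\end{proof}

\subsection{A polyhedral normed space without locally finite convex coverings}
It is shown in \cite[Section~5.5]{DDRS} that the space below, with its natural norm, has no countable boundary. The following argument applies to all equivalent norms, and proves Theorem~\ref{mth: normed}\ref{C: simple}.

\begin{example}
Let $X$ be the space of simple functions in $L_1[0,1]$. It is separable. It is polyhedral, because each finite-dimensional subspace is contained in an isometric copy of some $\ell_1^n$. Suppose that $V$ is a locally weakly open set with $0\in V\subseteq B(0,R)$ and radius function $r$, and put $M=R+1$.

We construct $x_n\in V$ and $t_n\in[0,1]$ with $|x_n|=M\one_{[0,t_n)}$, starting from $x_0=0$ and $t_0=0$. Given $x_n$, we have $Mt_n=\|x_n\|\leq R$, so
\[ t_{n+1}\coloneqq t_n+\frac{r(x_n)}{M}\leq1. \]
Let $(\e_i)$ be the Rademacher functions. The simple functions $M\e_i\one_{[t_n,t_{n+1})}$ have norm $r(x_n)$ and tend weakly to $0$. By \eqref{eq: step}, adding a suitable one of them to $x_n$ gives $x_{n+1}\in V$.

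The sequence $(t_n)$ converges. Hence $(x_n)$ converges in $L_1$ to a function $x$ with values in $\{0,\pm M\}$, and so $x\in X$. But $r(x)=\lim_nM(t_{n+1}-t_n)=0$, a contradiction. By Lemma~\ref{lemma: get V}\ref{v: cover}, $X$ has no locally finite covering by bounded convex sets. By Fact~\ref{fact: known}\ref{k: tilings}, it has no \textup{(IV)}-polyhedral renorming.
\end{example}

\subsection{Coverings without tilings}
Let $\ell_\infty^F(\Gamma)$ be the space of real functions on $\Gamma$ that take finitely many values, with the supremum norm. Together with Fact~\ref{fact: known}\ref{k: tilings}, the next two propositions prove Theorem~\ref{mth: normed}\ref{C: balls}.

\begin{proposition}
For every set $\Gamma$, the space $\ell_\infty^F(\Gamma)$ has a locally finite covering by closed balls.
\end{proposition}

\begin{proof}
Put $\delta_n=2^{-n}$. We say that $B(z,\delta_n)$ is a ball of \emph{generation} $n$ if $z$ takes its values in $\delta_n\Z$ and its distinct values differ by at least $3\delta_n$. If such a ball meets $B(x,\delta_n/4)$, then $\|z-x\|\leq5\delta_n/4$. Hence $z$ is constant on each of the finitely many level sets of $x$, and there are finitely many possible values on each. So each generation is locally finite.

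Let $\mathcal B$ consist of those balls that are not contained in a ball of an earlier generation. Every ball of any generation is contained in a member of $\mathcal B$. Given $x$, for large $n$ we can round its values to obtain a ball $B(z,\delta_n)$ of generation $n$ with $\|x-z\|\leq\delta_n/2$. Thus $\mathcal B$ is a covering. Moreover, a ball of generation at least $n+3$ that meets $B(x,\delta_n/4)$ is contained in $B(x,\delta_n/2)\subseteq B(z,\delta_n)$, so it does not belong to $\mathcal B$. Hence $\mathcal B$ is locally finite.
\end{proof}

The last proof adapts a stabilisation argument that goes back to Day \cite{Day}. For related non-smoothness results on spaces of finitely valued functions, see Dantas, H\'ajek, and Russo \cite{DHR}.

\begin{proposition}
If $|\Gamma|\geq\omega_2$, then $\ell_\infty^F(\Gamma)$ has no equivalent LFC norm.
\end{proposition}

\begin{proof}
Call a subset of $\Gamma$ \emph{small} if it has cardinality at most $\omega_1$. For a small set $A$, let $S(A)$ be the set of $\{-1,0,1\}$-valued functions whose support is small and disjoint from $A$. If $(y_i)$ is a disjointly supported family in $S(\emptyset)$ and $f$ is a bounded linear functional, then $\sum_i|f(y_i)|\leq\|f\|$. In particular,
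\begin{equation}\label{eq: countable}
f(y_i)=0\quad\text{for all but countably many }i.
\end{equation}

Suppose that $N$ is an equivalent LFC norm. Fix $x$ with $N(x)=1$ and put
\[ \tau(A)=\max\{t\geq0\colon N(x+ty)\leq1\text{ for all }y\in S(A)\}. \]
This function is non-decreasing in $A$. It is bounded, since each $S(A)$ contains a vector of supremum norm $1$. Countable unions of small sets are small, so it attains its supremum $\tau$ at some small set $A_0$. Then $\tau(A)=\tau$ for all small $A\supseteq A_0$. By transfinite recursion we can therefore choose disjointly supported vectors $y_{n,\alpha}\in S(A_0)$, for $n\in\N$ and $\alpha<\omega_1$, such that
\[ N\bigl(x+(\tau+\tfrac1n)y_{n,\alpha}\bigr)>1. \]

Their pointwise sum $y$ belongs to $S(A_0)$. Put $z=x+\tau y$. Since $N(x\pm\tau y)\leq1=N(x)$, we have $N(z)=1$. For $u=y_{n,\alpha}$ we have $2u-y\in S(A_0)$ and
\[ x+(\tau+\tfrac1n)u=\tfrac12\bigl(z+\tfrac2nu\bigr)+\tfrac12\bigl(x+\tau(2u-y)\bigr). \]
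Hence $N(z+\frac2ny_{n,\alpha})>1$ for all $n$ and $\alpha$.

On the other hand, on some neighbourhood $U$ of $z$ the norm $N$ depends on finitely many functionals. Choose $n$ with $B(z,2/n)\subseteq U$. By \eqref{eq: countable}, there is $\alpha$ such that all these functionals vanish at $y_{n,\alpha}$. Then $N(z+\frac2ny_{n,\alpha})=N(z)=1$, a contradiction.
\end{proof}

\end{document}
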